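\documentclass[a4paper,11pt]{scrartcl}
\addtokomafont{disposition}{\rmfamily}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Mf}{\mathcal M_{\mathrm f}}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\VaR}{\operatorname{VaR}}
\newcommand{\EVaR}{\operatorname{EVaR}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Characterising the Consistent Scoring Functions for Systemic Risk Measures}
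\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
\citet{FHR} showed that mixtures of certain elementary scores are consistent for set-valued measures of systemic risk. They conjectured that, subject to regularity conditions, there are no other consistent scores. We show that this is false in general, even for smooth scores, and we prove the converse of their theorem in two settings. For Value at Risk with any continuous aggregation function, the right-continuous consistent scores are exactly the mixtures, once capital allocations at infinity are admitted. For identifiable risk measures, an infinite-dimensional Osband principle yields the representation under a spectral condition, which we verify for expectiles with a large class of aggregation functions. Here the score only has to satisfy a Lipschitz condition that every mixture satisfies. Neither of these two conditions can be dropped.
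\end{abstract}

\section{Introduction}

\subsection{Set-valued measures of systemic risk}

Let a random vector $Y$ describe the gains and losses of $d$ financial firms. \citet{FRW} measure the risk of this system by
\begin{equation}\label{eq:R}
R(Y)=\{k\in\R^d\mid \rho(\Lambda(Y+k))\le0\},
\end{equation}
where $\Lambda\colon\R^d\to\R$ is an increasing aggregation function and $\rho$ is a scalar risk measure. Thus $R(Y)$ lists the ways of distributing capital among the firms after which the system is acceptable. With Value at Risk for $\rho$ and $\Lambda(y)=\min_iy_i$, one essentially obtains a level set of a multivariate distribution function, an object also used as a risk measure by \citet{EP}.

\subsection{Consistent scores and their characterisation}

Competing forecasts of a functional are compared by means of a \emph{consistent} scoring function, that is, a loss whose expectation is minimised by the correct forecast \citep{Gneiting}. Different consistent scores can rank two forecasts differently, so it is important to know all of them. For means and quantiles the answer goes back to \citet{Savage} and \citet{Thomson}. The general tool is the first-order argument of \citet{Osband}; see \citet{Steinwart} for real-valued and \citet{FZ} for vector-valued functionals. \citet{Ehm} wrote the consistent scores for quantiles and expectiles as mixtures of elementary scores. As a consequence, a plot of the elementary scores, the \emph{Murphy diagram}, decides whether one forecast beats another under every consistent score.

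For the risk measure at \eqref{eq:R}, \citet[Theorem 3.8]{FHR} constructed elementary scores $S_k$, $k\in\R^d$, and proved that their mixtures $S_\pi=\int S_k\,\pi(\dd k)$ are consistent. Similar constructions were given by \citet{FFHR} for Vorob'ev quantiles and classes of prediction intervals, and by \citet{Meng} for level sets. These results give sufficient conditions for consistency. \citet[Subsection 3.2.4]{FHR} conjectured that every sufficiently regular consistent score for $R$ is equivalent to some $S_\pi$. They identified the obstacle: Osband's principle was available only in finite dimensions and under smoothness assumptions. To our knowledge, the question has remained open for $d\ge2$.

\subsection{Contributions and structure of the paper}

After fixing notation in Section \ref{sec:notation}, we give three answers in Section \ref{sec:main}.

Subsection \ref{sec:VaR} treats Value at Risk, in any dimension and for any continuous $\Lambda$. On finitely supported distributions, the consistent scores are exactly those that agree with a mixture on each finite set of forecasts and observations (Theorem \ref{thm:finite}). No regularity is needed for this. Theorem \ref{thm:VaR} represents every right-continuous consistent score by a unique mixing measure, which may charge allocations at infinity. It follows that Murphy diagrams on $\R^d$ account for all these scores.

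Subsection \ref{sec:ident} treats identifiable $\rho$. We prove an Osband principle for set-valued forecasts that needs no differentiability (Proposition \ref{prop:Osband}). Theorem \ref{thm:main} then shows that, under a linear independence condition, a score is a mixture if and only if it is consistent and Lipschitz with respect to the symmetric difference. The independence condition can be checked by a Fourier transform.

Subsection \ref{sec:counter} disproves the general conjecture. For every $\rho$ with an oriented strict identification function on the compactly supported distributions, there are an aggregation function and a smooth strictly consistent score that reverses a ranking on which all mixtures agree (Theorem \ref{thm:counter}).

The positive and negative results meet at the aggregation function
\begin{equation}\label{eq:Lbeta}
\Lambda_\beta(y)=(1-\beta)\sum_{i=1}^dy_i^+-\beta\sum_{i=1}^dy_i^-,\qquad \tfrac12<\beta<1,
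\end{equation}
used in the simulations of \citet{FHR}. For $d\ge3$ and the $\tau$-expectile, the conjecture holds for Lipschitz scores \emph{if and only if} $\tau\ne1/2$.

Section \ref{sec:discussion} discusses consequences and limitations. The proofs are in the Appendix.

\section{Notation and terminology}\label{sec:notation}

\subsection{Risk measures and identification functions}

We equip $\R^d$ with the componentwise order and the maximum norm $|\cdot|$. The unit vectors are $e_1,\dots,e_d$, and $\e=(1,\dots,1)$. The word increasing is used in the weak sense, and functions on $\R^d$ are Borel measurable. The scalar risk measure $\rho$ is real-valued, law-invariant and decreasing, with $\rho(X+m)=\rho(X)-m$. We write $R(F)$ for $R(Y)$ if $Y\sim F$, and $R(y)$ for $R(\delta_y)$. Each $R(F)$ is an upper set, and $R(Y+l)=R(Y)-l$. Throughout, $\M$ is a class of distributions on $\R^d$. The class of finitely supported distributions is $\Mf$, and that of distributions with finite mean is $\M_1$.

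A function $V_\rho$ is an \emph{oriented strict identification function} for $\rho$ if $\E V_\rho(x,X)$ always has the same sign ($-$, $0$ or $+$) as $x-\rho(X)$. In that case
\begin{equation}\label{eq:u}
R(F)=\{k\mid \E_Fu(Y+k)\ge0\},\qquad u=V_\rho(0,\Lambda(\cdot)),
\end{equation}
and we put $V(k,y)=u(y+k)$. For $\EVaR_\tau$, the negative of the $\tau$-expectile, $u=\tau\Lambda^+-(1-\tau)\Lambda^-$.

Value at Risk at level $\alpha\in(0,1)$ is $\VaR_\alpha=-q_\alpha$, where $q_\alpha(X)=\inf\{x\mid\PP(X\le x)\ge\alpha\}$. Here we put $V(k,y)=\alpha-\one\{\Lambda(y+k)<0\}$. In all cases we abbreviate
\[
f_F(k)=\int V(k,y)\,F(\dd y).
\]
Then $f_F\ge0$ on $R(F)$ and $f_F\le0$ off $R(F)$. For Value at Risk, the strict inequality in $V$ makes this true also when $F$ has atoms.

\subsection{Scoring functions and mixtures}

A \emph{score} is a real-valued function $S(A,y)$ of a set $A$, taken from an action domain that contains $R(\M)$, and of an observation $y\in\R^d$. We assume that $\bar S(A,F)=\int S(A,y)\,F(\dd y)$ is finite for $F\in\M$. The score is \emph{$\M$-consistent} if $\bar S(R(F),F)\le\bar S(A,F)$ for all $A$ and all $F\in\M$, and \emph{strictly} so if equality forces $A=R(F)$. Adding a function of $y$ alone is immaterial. The \emph{elementary scores} and their \emph{mixtures} are
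\[
S_k(A,y)=\big(\one_{R(y)}(k)-\one_A(k)\big)V(k,y)\ge0,\qquad S_\pi(A,y)=\int_{\R^d}S_k(A,y)\,\pi(\dd k),
\]
where $\pi$ is a $\sigma$-finite non-negative measure. Multiplying $V$ by a positive function of $k$ does not change the class of mixtures.

\citet[Theorem 3.8]{FHR} show that every $S_\pi$ is consistent. They also show that $S_\pi$ is strictly consistent on the closed upper sets if its expectations are finite, $\pi$ charges every non-empty open set, and each $R(F)\neq\R^d$ is closed with boundary $\{f_F=0\}=\{k\mid\rho(\Lambda(Y+k))=0\}$.

A forecast that is never correct can be penalised at will without harming consistency. A converse therefore has to be stated on $R(\M)$ or, for continuous scores, on its closure.

\section{Main results}\label{sec:main}

\subsection{Characterisation results for Value at Risk}\label{sec:VaR}

In this subsection $\rho=\VaR_\alpha$, the function $\Lambda$ is continuous, and $C=\{\Lambda\ge0\}$ is neither empty nor $\R^d$. (In the two excluded cases there is nothing to forecast on $\Mf$.)

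\begin{thm}\label{thm:finite}
A score $S\colon R(\Mf)\times\R^d\to\R$ is $\Mf$-consistent if and only if, for all finite sets $\A_0\subset R(\Mf)$ and $E\subset\R^d$, there is a finitely supported measure $\pi$ on $\R^d$ with
\[
S(A,y)=S(R(y),y)+S_\pi(A,y),\qquad A\in\A_0,\ y\in E.
\]
\end{thm}

The proof starts from the observation, familiar from \citet{LS}, that across the wall between two cells of a finite-valued functional a consistent score jumps by a multiple of the normal vector. For Value at Risk, any three of the normal vectors turn out to be linearly independent. This forces the multiple to be constant along each hyperplane, and these constants are the weights of $\pi$.

As $E$ grows, the mass of $\pi$ can escape to infinity. To keep track of it, put
\[
\lambda(y)=\max\{t\in\R\mid y-t\e\in C\},\qquad \lambda_k=\lambda(\,\cdot+k),
\]
and let $K$ be the closure of $\{\lambda_k\mid k\in\R^d\}$ under locally uniform convergence. We think of $K$ as the space of \emph{generalised allocations}. Every $\kappa\in K$ is increasing with $\kappa(y+t\e)=\kappa(y)+t$, and hence is $1$-Lipschitz. By the Arzel\`a--Ascoli theorem the sets $\{\kappa\in K\mid|\kappa(0)|\le m\}$ are compact. So $K$ is a locally compact, $\sigma$-compact metrisable space. It is stable under adding constants.

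The action domain $\A$ consists of the closed upper sets $A$ such that for every $\eps>0$ there is $F\in\Mf$ with $A\subseteq R(F)\subseteq A-\eps\e$.

\begin{lem}\label{lem:q}
For each $A\in\A$ there is a unique continuous $q_A\colon K\to\R$ with $q_A(\kappa+t)=q_A(\kappa)+t$ and $A=\{k\mid q_A(\lambda_k)\ge0\}$. If $Y\sim F$ has compact or connected support, then $R(F)\in\A$ and $q_{R(F)}(\kappa)=q_\alpha(\kappa(Y))$.
\end{lem}

For $\kappa\in K$ and $A\in\A$ we can now define
\[
S_\kappa(A,y)=\alpha\,\one\{q_A(\kappa)<0\le\kappa(y)\}+(1-\alpha)\,\one\{\kappa(y)<0\le q_A(\kappa)\}.
\]
For $\kappa=\lambda_k$ this is $S_k$. We write $S_\pi=\int_KS_\kappa\,\pi(\dd\kappa)$ also for measures on $K$.

\begin{defn}
\begin{enumerate}[(i)]
\item A score on $\A$ is \emph{right-continuous} if $S(A_n,y_n)\to S(A,y)$ whenever $A\subseteq A_n\subseteq A-\eps_n\e$ and $y\le y_n\le y+\eps_n\e$ with $\eps_n\to0$.
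\item A class $\M$ of distributions with compact or connected support is \emph{rich} if the following holds. For each $Y$ with law in $\Mf$ and each $\eps>0$, there are $G\in\M$ and $Y'\sim F'$ with $Y\le Y'\le Y+\eps\e$ such that $(1-t)F'+tG\in\M$ for all $t\in(0,1)$.
\end{enumerate}
\end{defn}

Rich classes include $\Mf$, the distributions with a smooth compactly supported density, and the distributions with a smooth positive density and finite moments.

\begin{thm}\label{thm:VaR}
Let $\M$ be rich. A score $S\colon\A\times\R^d\to\R$ is right-continuous and $\M$-consistent if and only if
\begin{equation}\label{eq:VaRrep}
S(A,y)=a(y)+\int_KS_\kappa(A,y)\,\pi(\dd\kappa),\qquad A\in\A,\ y\in\R^d,
\end{equation}
for a right-continuous function $a$ and a non-negative Radon measure $\pi$ on $K$. Both $a$ and $\pi$ are unique.
\end{thm}

\begin{rem}
The allocations at infinity are needed. For $\Lambda(y)=\min_iy_i$ and $d\ge2$, the functions $\kappa(y)=y_1+t$ belong to $K$ but are not of the form $\lambda_k$. Mixing over $t$ gives the usual quantile scores for the first firm, whose Value at Risk can be read off from an asymptote of $A$. By uniqueness, these scores are not mixtures over $\R^d$.
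\end{rem}

\begin{cor}\label{cor:VaR}
Let $\M$ be rich, and let $S$ be right-continuous and $\M$-consistent, with $S(R(y),y)=0$.
\begin{enumerate}[(i)]
\item If two $\A$-valued random forecasts satisfy $\E S_k(A,Y)\le\E S_k(B,Y)$ for all $k\in\R^d$, then $\E S(A,Y)\le\E S(B,Y)$.
\item If $F\in\M$ and $A\subseteq B\subseteq R(F)$ or $A\supseteq B\supseteq R(F)$, then $\bar S(A,F)\ge\bar S(B,F)$.
\item $S(A-l,y+l)=S(A,y)$ holds for all $A,y,l$ if and only if $\pi$ is invariant under all maps $\kappa\mapsto\kappa(\cdot+l)$. For every $\Lambda$ there is a non-zero invariant Radon measure on $K$.
\end{enumerate}
\end{cor}

Part (iii) provides non-zero, finite, translation invariant consistent scores. Among mixtures over $\R^d$ there are typically none; see \citet[Proposition 4.5]{FHR} and the comment following it.

\subsection{Characterisation results for identifiable risk measures}\label{sec:ident}

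We now work on the action domain $R(\M)$, with the following regularity condition.

\begin{defn}\label{def:Lip}
A score is \emph{Lipschitz} if there are a $\sigma$-finite measure $\nu$ on $\R^d$ and functions $w_F\ge0$ such that
\[
|\bar S(A,F)-\bar S(B,F)|\le\int_{A\triangle B}w_F\,\dd\nu<\infty,\qquad A,B\in R(\M),\ F\in\M.
\]
\end{defn}

Every mixture with finite expectations is Lipschitz, with $\nu=\pi$ and $w_F=|f_F|$. Since $\nu$ may have atoms, this includes the discontinuous elementary scores. So the condition is necessary for a mixture representation.

Write $F\prec G$ if $\inf_k\max\{-f_F(k),f_G(k)\}>0$. This is a uniform version of the inclusion $R(F)\subseteq R(G)$. In the next two assumptions $V$ may be any measurable function of $(k,y)$. In particular, it may be rescaled by a positive function of $k$.

\begin{ass}\label{ass:sep}
The class $\M$ is convex. Each $f_F$ is bounded, and $R(F)=\{f_F\ge0\}$. For all $F,F'\in\M$ there are $G^-,G^+\in\M$ with $G^-\prec F\prec G^+$ and $G^-\prec F'\prec G^+$.
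\end{ass}

\begin{ass}\label{ass:ind}
If a finite signed measure $m$ on $\R^d$ satisfies $\int f_F\,\dd m=0$ for all $F\in\M$, then $m=0$.
\end{ass}

\begin{prop}[Osband's principle]\label{prop:Osband}
Under Assumption \ref{ass:sep}, let $S$ be $\M$-consistent and Lipschitz, and let $F\prec G$. Then there is $h_{F,G}\in L^1(\nu)$, vanishing outside $R(G)\setminus R(F)$, such that
\begin{equation}\label{eq:Osband}
\bar S(R(F),H)-\bar S(R(G),H)=\int f_H\,h_{F,G}\,\dd\nu\qquad\text{for all }H\in\M.
\end{equation}
\end{prop}

The idea is to perturb the segment from $F$ to $G$ and to compute the change of the minimal expected score in two ways. This replaces the symmetry of second derivatives. It then remains to show that the weight $h_{F,G}$ does not depend on $F$ and $G$ and is non-negative.

\begin{thm}\label{thm:main}
Under Assumptions \ref{ass:sep} and \ref{ass:ind}, the following are equivalent for a score $S$ on $R(\M)$.
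\begin{enumerate}[(i)]
\item $S$ is $\M$-consistent and Lipschitz.
\item There is a $\sigma$-finite non-negative measure $\pi$ on $\R^d$ such that, for all $A,B\in R(\M)$ and $F\in\M$, we have $\pi(A\triangle B)<\infty$ and
\begin{equation}\label{eq:rep}
\bar S(A,F)-\bar S(B,F)=\int(\one_B-\one_A)f_F\,\dd\pi.
\end{equation}
\end{enumerate}
The measure $\pi$ is unique on every set $A\triangle B$. If $\M$ contains the point masses, then \eqref{eq:rep} gives $S(A,y)=S(R(y),y)+S_\pi(A,y)$.
\end{thm}

To verify the assumptions, call an increasing function $u\colon\R^d\to\R$ \emph{moderate} if there are $L,r,c>0$ with
\begin{equation}\label{eq:moderate}
|u(y)-u(y')|\le L(1+|y-y'|),\qquad\max\{u(y+r\e),-u(y-r\e)\}\ge c
\end{equation}
for all $y,y'$. The first inequality holds for bounded functions and for Lipschitz functions. The second says that $u$ is not close to zero on arbitrarily large cubes. A function of polynomial growth has \emph{full spectrum} if the support of its distributional Fourier transform is $\R^d$.

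\begin{prop}\label{prop:verify}
Let $\M\subseteq\M_1$ be convex and closed under translations, and let \eqref{eq:u} hold with a moderate $u$. Put $V(k,y)=u(y+k)/(1+|u(k)|)$.
\begin{enumerate}[(i)]
\item Assumption \ref{ass:sep} holds.
\item Assumption \ref{ass:ind} holds if $u$ has full spectrum and $\M$ contains a Gaussian or a compactly supported distribution.
\end{enumerate}
\end{prop}

The next lemma shows that the lack of full spectrum is exceptional.

\begin{lem}\label{lem:spectrum}
Let $u$ and $v$ have polynomial growth. Suppose that $v$ vanishes outside a closed convex set containing no line, but not almost everywhere. Then $u+\eps v$ has full spectrum for all but countably many $\eps\in\R$. If $d\ge2$ and $u(y)=\sum_iu_i(y_i)$, this holds for all $\eps\ne0$.
\end{lem}

\begin{cor}\label{cor:expectile}
Let $\M$ be as in Proposition \ref{prop:verify}(ii), let $d\ge2$ and $\rho=\EVaR_\tau$. Suppose that $\Lambda$ is moderate and that $\{\Lambda>0\}$ is a non-empty subset of a closed convex set containing no line. Then the equivalence of Theorem \ref{thm:main} holds for all but countably many $\tau\in(0,1)$. If moreover $\Lambda(y)=\sum_ig_i(y_i)$, it holds for all $\tau\ne1/2$. This applies to $\Lambda_\beta$ at \eqref{eq:Lbeta}.
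\end{cor}

\subsection{Consistent scores that are not mixtures}\label{sec:counter}

A forecast is \emph{ideal} if it is the value of $R$ at the conditional distribution of $Y$ given the forecaster's information.

\begin{thm}\label{thm:counter}
In each of the cases below there are a strictly $\M_1$-consistent score $S$, an observation $Y$ with three values, and two ideal forecasts $A,B$ with finitely many values, such that
\begin{equation}\label{eq:reversal}
\E S_k(A,Y)\le\E S_k(B,Y)\ \text{ for all }k\in\R^d,\qquad\text{but}\qquad\E S(A,Y)>\E S(B,Y).
\end{equation}
\begin{enumerate}[(i)]
\item $d\ge2$, $\rho$ is any risk measure with an oriented strict identification function on the compactly supported distributions, and $\Lambda$ is a suitable bounded, strictly increasing function. Here $S$ is Lipschitz and is defined on all closed upper sets. It is the sum of a mixture and a $C^\infty$ function of $y$ and of three integrals over the forecast set.
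\item $d\ge3$, $\rho=\EVaR_{1/2}$ and $\Lambda=\Lambda_\beta$. Here $S$ is Lipschitz.
\item $d\ge3$, $\rho=\EVaR_{1/2}$ and $\Lambda=\Lambda_\beta+v$, where $0\ne v\in C_c^\infty(\R^d)$ and $|\partial_iv|<1-\beta$ for all $i$.
\end{enumerate}
Assumption \ref{ass:sep} holds in all three cases, and Assumption \ref{ass:ind} holds in case (iii).
\end{thm}

By \eqref{eq:reversal}, the score differences of $S$ are not even pointwise limits of those of mixtures. Cases (i) and (ii) show that Assumption \ref{ass:ind} cannot be dropped from Theorem \ref{thm:main}. Case (iii) shows the same for the Lipschitz condition. In case (i), $\Lambda$ is continuous whenever $V_\rho(0,\cdot)$ is strictly increasing, as it is for expectiles. Value at Risk is not covered by (i), since it has no oriented strict identification function on two-point distributions.

The two information structures behind \eqref{eq:reversal} are those by which \citet{BR} separate the Blackwell order from the order defined by binary decision problems. What has to be shown here is that the set $R(F)$ reveals enough about $F$, and in a sufficiently regular way, to solve a decision problem that is not a mixture of binary ones.

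\section{Discussion}\label{sec:discussion}

\textbf{Murphy diagrams.} \citet{FHR} define forecast dominance relative to the class of mixtures. For Value at Risk this is dominance under all right-continuous consistent scores, by Corollary \ref{cor:VaR}. In the setting of Theorem \ref{thm:main}, with point masses in $\M$, it is dominance under all consistent Lipschitz scores. In general it is strictly weaker, even for ideal forecasts.

\medskip\noindent
\textbf{Other set-valued functionals.} The proofs of Proposition \ref{prop:Osband} and Theorem \ref{thm:main} use neither the order nor the group structure of $\R^d$. They apply to any functional of the form $\{k\mid f_F(k)\ge0\}$ on a measurable space for which Assumptions \ref{ass:sep} and \ref{ass:ind} hold.

\medskip\noindent
\textbf{What remains open.} Full spectrum is a sufficient condition. We do not have a condition on $(\rho,\Lambda)$ that is both necessary and sufficient for all consistent Lipschitz scores to be mixtures. For Value at Risk, we have not treated distributions whose support is both unbounded and disconnected.

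\appendix
\section{Appendix}

\subsection{Proofs of Subsection \ref{sec:VaR}}

Call $F\in\Mf$ \emph{generic} if no set has probability exactly $1-\alpha$. Let $E\subset\R^d$ be finite, with a least element $y^-$ and a greatest element $y^+$. Let $\A_E$ be the set of values of $R$ at distributions on $E$. The \emph{pattern} of $k$ is $I(k)=\{y\in E\mid y+k\in C\}$. Let $\mathcal I$ be the set of patterns other than $\emptyset$ and $E$. For $I\in\mathcal I$ fix an allocation $k_I$ with pattern $I$.

\begin{lem}\label{lem:finite}
Suppose that $\bar S(R(F),F)\le\bar S(A,F)$ for all $A\in\A_E$ and all generic $F$ on $E$. Then there are unique numbers $c_I\ge0$ with
\[
S(A,y)=S(R(y),y)+\sum_{I\in\mathcal I}c_IS_{k_I}(A,y),\qquad A\in\A_E,\ y\in E.
\]
\end{lem}

\begin{proof}
Put $v_I=\one_I-(1-\alpha)\in\R^E$, so that $V(k,\cdot)=v_{I(k)}$ on $E$. For a non-zero $p\in[0,\infty)^E$, regarded as a distribution after normalisation,
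\[
R(p)=\{k\mid\langle p,v_{I(k)}\rangle>0\}.
\]
Every $I\in\mathcal I$ contains $y^+$ and omits $y^-$. Suppose that $\sum_ja_jv_{I_j}=0$ for at most three distinct $I_j\in\mathcal I$. Evaluation at $y^+$ gives $\sum_ja_j=0$, and hence $\sum_ja_j\one_{I_j}=0$. Three distinct vertices of a cube are affinely independent, so all $a_j$ vanish. Thus any two or three of the $v_I$ are linearly independent.

Each hyperplane $H_I=v_I^\perp$, $I\in\mathcal I$, meets $P=(0,\infty)^E$. Together they cut $P$ into open convex chambers, on each of which $R$ is constant. Every $R(F)\in\A_E$ is attained on a chamber, namely at $F+\eps\delta_{y^-}+\eps^2\one_E$ for small $\eps>0$. For a chamber $Q$ put $s(Q)=S(R(Q),\cdot)\in\R^E$. Generic points are dense, so $\langle s(Q')-s(Q),p\rangle\ge0$ for all chambers $Q,Q'$ and all $p$ in the closure of $Q$.

Let $p\in H_I\cap P$ lie on no other hyperplane. Let $Q^+$ and $Q^-$ be the adjacent chambers on the positive and the negative side of $H_I$. The linear form $s(Q^-)-s(Q^+)$ is non-negative on the closure of $Q^+$ and non-positive on that of $Q^-$. Therefore
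\[
s(Q^-)-s(Q^+)=c_I(p)\,v_I,\qquad c_I(p)\ge0.
\]
We claim that the locally constant function $c_I(p)$ is constant. For distinct $I,J,J'$ the subspace $H_I\cap H_J\cap H_{J'}$ has codimension two in $H_I$. So, after a small perturbation, the segment between two points $p$ as above crosses the other hyperplanes one at a time. Where it crosses $H_J$, exactly four chambers meet. Pass from the chamber negative for both $v_I$ and $v_J$ to the one positive for both, along each of the two routes. This gives $c_Iv_I+c_J'v_J=c_Jv_J+c_I'v_I$, where $c_I,c_I'$ are the values on the two sides of $H_J$, and similarly for $c_J,c_J'$. Hence $c_I=c_I'$, proving the claim.

It follows that $s(Q)+\sum_Ic_I\one_{R(Q)}(k_I)v_I$ is the same for adjacent chambers, and so for all chambers. Comparing $A$ with $R(y)$ yields the formula. The $c_I$ are unique because they are determined by the jumps of $s$.
\end{proof}

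\begin{proof}[Proof of Theorem \ref{thm:finite}]
If $S$ is consistent, enlarge $E$ so that $\A_0\subseteq\A_E$ and $E$ has a least and a greatest element, and apply Lemma \ref{lem:finite}. For the converse take $\A_0=\{A,R(F)\}$ and $E=\supp F$, and use the consistency of $S_\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:q}]
Let $Y\sim F$ have compact or connected support, and put $q_F(\kappa)=q_\alpha(\kappa(Y))$. We first show that
\begin{equation}\label{eq:Rq}
R(F)=\{k\mid q_F(\lambda_k)\ge0\}.
\end{equation}
Let $h$ be $\Lambda$ or $\lambda$. Both are continuous with $\{h\ge0\}=C$. Put $p=\PP(Y+k\notin C)$. The inequality $q_\alpha(h(Y+k))\ge0$ holds if $p<\alpha$ and fails if $p>\alpha$. If $p=\alpha$, it holds exactly when $\PP(-\delta<h(Y+k)<0)>0$ for all $\delta>0$. For connected support this is always so. For compact support it means that $C$ meets the support of the law of $Y+k$ restricted to $\R^d\setminus C$. Neither criterion depends on $h$, which proves \eqref{eq:Rq}.

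The requirements on $q_A$ force $q_A(\lambda_k)=\max\{t\mid k-t\e\in A\}$, so $q_A$ is unique. For $F\in\Mf$ the function $q_F$ is continuous and meets the requirements for $R(F)$. Now let $A\subseteq R(F_n)\subseteq A-\eps_n\e$ with $F_n\in\Mf$ and $\eps_n\to0$. Then $q_{F_n}(\lambda_k)$ is within $\eps_n$ of $\max\{t\mid k-t\e\in A\}$ for all $k$. Hence $q_{F_n}$ converges uniformly on $K$, and the limit is $q_A$.

For the last assertion it suffices, by \eqref{eq:Rq} and a small shift along $\e$, to approximate $q_F$ uniformly by functions $q_{F_n}$ with $F_n\in\Mf$. For compact support, round $Y$ to a fine grid. For connected support, take finitely valued $Y_n\sim F_n$ with $Y_n\to Y$ pointwise. Let $\kappa_n\to\kappa$ in the compact set $K_0=\{\kappa\in K\mid\kappa(0)=0\}$. Then $\kappa_n(Y_n)$ and $\kappa_n(Y)$ both tend to $\kappa(Y)$. The support of $\kappa(Y)$ is an interval, so its $\alpha$-quantile is unique. Therefore $q_{F_n}(\kappa_n)-q_F(\kappa_n)\to0$. The same holds along subsequences, so the convergence is uniform on $K_0$, and hence on $K$.
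\end{proof}

We shall use that $A\subseteq B\subseteq A-\eps\e$ is equivalent to $q_A\le q_B\le q_A+\eps$. Also, $q_A(\kappa)-\kappa(0)$ is bounded because $K_0$ is compact.

\begin{proof}[Proof of Theorem \ref{thm:VaR}]
\emph{Sufficiency.} Since $|\kappa(y)-\kappa(0)|\le|y|$, the function $\kappa\mapsto S_\kappa(A,y)$ has compact support. The support can be bounded uniformly along the sequences in the definition of right-continuity. So $S_\pi$ is finite, and it is right-continuous by dominated convergence. By Fubini's theorem, a score of the form \eqref{eq:VaRrep} satisfies
\begin{equation}\label{eq:VaRdiff}
\bar S(A,F)-\bar S(B,F)=\int_K\big(\one\{q_B(\kappa)\ge0\}-\one\{q_A(\kappa)\ge0\}\big)\big(\alpha-\PP(\kappa(Y)<0)\big)\,\pi(\dd\kappa).
\end{equation}
The last factor is non-negative where $q_{R(F)}\ge0$ and non-positive elsewhere. Taking $B=R(F)$ proves consistency.

\emph{Reduction to finite supports.} Let $S$ be right-continuous and $\M$-consistent. Let $F\in\Mf$ be generic, $A=R(F)$ and $B\in\A$. There is $\eta>0$ with $|F(C-k)-(1-\alpha)|\ge\eta$ for all $k$. For $\eps>0$ take $F'$ and $G$ from the definition of richness. Then $F(C-k)\le F'(C-k)\le F(C-k-\eps\e)$. So for $0<t<\eta$ the set $A'=R((1-t)F'+tG)$ satisfies $A\subseteq A'\subseteq A-\eps\e$. Consistency, used twice, gives
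\[
(1-t)\big(\bar S(A',F')-\bar S(B,F')\big)\le t\big(\bar S(B,G)-\bar S(R(G),G)\big).
\]
Choose $t\le1/2$ so small that the right-hand side is at most $\eps$, and let $\eps\to0$. Right-continuity at the finitely many atoms of $F$ yields $\bar S(A,F)\le\bar S(B,F)$. Thus Lemma \ref{lem:finite} applies to every $E$.

\emph{Construction of $\pi$.} The function $a(y)=S(R(y),y)$ is right-continuous, since $R(y)=C-y$. Put $S^0=S-a$. Take finite sets $E_n\uparrow\mathbb Q^d$, each with a least and a greatest element. Let $\pi_n=\sum_Ic_I\delta_{\lambda_{k_I}}$ be the measure on $K$ given by Lemma \ref{lem:finite} for $E_n$. The sets
\[
U_m=\{\kappa\mid\kappa(-m\e)<0\le\kappa(m\e)\}=\{\kappa\mid-m\le\kappa(0)<m\},\qquad m\in\mathbb N,
\]
satisfy $\alpha\pi_n(U_m)=S^0(R(-m\e),m\e)$ for large $n$. So a subsequence of $(\pi_n)$ converges vaguely to a Radon measure $\pi$.

Fix $A\in\bigcup_n\A_{E_n}$, $y\in\mathbb Q^d$ and $j\in\mathbb N$, and put $\phi_j(\kappa)=S_\kappa(A-\e/j,y+\e/j)$. For large $n$ we have $\int\phi_j\,\dd\pi_n=S^0(A-\e/j,y+\e/j)$. The function $\phi_j$ has compact support and values in $[0,1]$. It is continuous outside
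\[
N_j=\{\kappa\mid q_A(\kappa)=-1/j\text{ or }\kappa(y)=-1/j\}.
\]
The portmanteau theorem, applied to the semicontinuous envelopes of $\phi_j$, gives
\[
\big|(S^0-S_\pi)(A-\e/j,y+\e/j)\big|\le\pi(N_j).
\]
The sets $N_j$ lie in one compact set, and no point belongs to more than two of them. Hence $\pi(N_j)\to0$, and right-continuity gives $S^0(A,y)=S_\pi(A,y)$. Rounding atoms and observations upwards to rational points and using right-continuity once more extends this to $\A\times\R^d$.

\emph{Uniqueness.} If \eqref{eq:VaRrep} holds, then $a(y)=S(R(y),y)$. Fix $E$, and let $I(\kappa)=\{y\in E\mid\kappa(y)\ge0\}$. Approximating $\kappa+\delta$, for small $\delta>0$, by some $\lambda_k$ shows that $I(\kappa)$ is a pattern. On $\A_E\times E$ the score $S_\kappa$ equals $S_{k_I}$ if $I(\kappa)=I\in\mathcal I$, and vanishes otherwise. By Lemma \ref{lem:finite}, $S$ determines $\pi\{\kappa\mid I(\kappa)=I\}$ for all $I\in\mathcal I$. Taking sets $E$ that contain $\pm m\e$, we see that $\pi$ is determined on the algebra of subsets of $U_m$ generated by the events $\{\kappa(y)\ge0\}$. This algebra generates the Borel sets of $U_m$, because $\kappa(y)\ge t$ means $\kappa(y-t\e)\ge0$. Finally, $U_m\uparrow K$.
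\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:VaR}]
By Theorem \ref{thm:VaR}, $S=S_\pi$.

(i) Let $\lambda_{k_n}\to\kappa$. For all but countably many $t$, none of $q_A(\kappa)$, $q_B(\kappa)$ and $\kappa(Y)$ has an atom at $-t$. For such $t$, bounded convergence carries the inequality from $S_{k_n+t\e}$ to $S_{\kappa+t}$. Letting $t\downarrow0$ carries it to $S_\kappa$. Now integrate with respect to $\pi$.

(ii) The integrand in \eqref{eq:VaRdiff} is non-negative.

(iii) We have $S_\kappa(A-l,y+l)=S_{\kappa(\cdot+l)}(A,y)$, so the equivalence follows from the uniqueness of $\pi$. Write $\kappa=\kappa_0+t$ with $(\kappa_0,t)\in K_0\times\R$. The shift by $l$ becomes
\[
(\kappa_0,t)\mapsto\big(\kappa_0(\cdot+l)-\kappa_0(l),\ t+\kappa_0(l)\big).
\]
The first components are commuting continuous maps of the compact space $K_0$. By the Markov--Kakutani theorem they preserve a probability measure. Its product with Lebesgue measure is invariant.
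\end{proof}

\subsection{Proofs of Subsection \ref{sec:ident}}

Let $\mathcal C=\{cF\mid c>0,\ F\in\M\}$, which is a convex cone. Put $R(cF)=R(F)$ and $w_{cF}=cw_F$. Extend $\bar S(A,\mu)$ and $f_\mu$ linearly to $\mu\in\mathcal C-\mathcal C$. For a consistent score let
\begin{equation}\label{eq:Gamma}
\Gamma(P)=\bar S(R(P),P)=\min_A\bar S(A,P),\qquad P\in\mathcal C.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:Osband}]
Choose $G^-\prec F$ and $G\prec G^+$. Let $c>0$ be a lower bound for the three infima in $G^-\prec F\prec G\prec G^+$. Put
\[
D=R(G)\setminus R(F),\qquad W=R(G^+)\setminus R(G^-),\qquad F_t=(1-t)F+tG.
\]
Note that $f_G-f_F\ge c$ on $D$. Let $\mu=H-H'$ with $H,H'\in\mathcal C$. We have $f_{G^+}\ge c$ on $R(G)$. After adding a large multiple of $G^+$ to both $H$ and $H'$, we may therefore assume that $f_H,f_{H'}>0$ on $R(G)$. Let $N$ bound $|f_H|$ and $|f_{H'}|$, and let $0<s\le c/(2N)$.

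\emph{Step 1: the allocations affected by the perturbation.} Suppose that
\begin{equation}\label{eq:near}
|f_{F_t}(k)|\le c/2\quad\text{for some }t\in[0,1].
\end{equation}
As $f_F(k)\le-c$ or $f_G(k)\ge c$, we get $f_G(k)-f_F(k)\ge c/2$. Hence $f_F(k)\le c/2$ and $f_G(k)\ge-c/2$, which implies $k\in W$. Define
\[
\theta_s(k)=\frac1s\int_0^1\one_{R(F_t+sH)\triangle R(F_t+sH')}(k)\,\dd t.
\]
If $\theta_s(k)>0$, then \eqref{eq:near} holds. The relevant $t$ then lie between the zeros of two affine functions that have slope $f_G(k)-f_F(k)$ and differ by $sf_\mu(k)$. We obtain
\begin{equation}\label{eq:theta}
0\le\theta_s\le\frac{4N}{c}\one_W,\qquad\lim_{s\downarrow0}\theta_s=\one_D\frac{|f_\mu|}{f_G-f_F}\quad\text{pointwise}.
\end{equation}
Indeed, an allocation $k\in R(F)$ lies in all the sets involved, and $k\notin R(G)$ lies in none of them for small $s$. For $k\in D$ and small $s$, both zeros lie in $(0,1)$.

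\emph{Step 2: the ends of the segment.} For $P\in\{F,G\}$, consistency gives
\[
\bar S(R(P+sH),H)\le\frac{\Gamma(P+sH)-\Gamma(P)}{s}\le\bar S(R(P),H).
\]
The points of $R(P+sH)\triangle R(P)$ satisfy \eqref{eq:near}, so this set lies in $W$. Its indicator tends to zero pointwise, since $f_H>0$ on $R(P)$. By the Lipschitz condition and dominated convergence, the difference quotient tends to $\bar S(R(P),H)$. The same holds for $H'$.

\emph{Step 3: along the segment.} The function $t\mapsto\Gamma(F_t+sH)$ is concave. It has the finite supergradient $\bar S(R(F_t+sH),G-F)$ at every $t\in[0,1]$, including the endpoints. Therefore
\[
\Gamma(G+sH)-\Gamma(F+sH)=\int_0^1\bar S(R(F_t+sH),G-F)\,\dd t.
\]
Subtract the same identity for $H'$ and divide by $s$. By the Lipschitz condition, the right-hand side is then at most $\int\theta_s(w_F+w_G)\,\dd\nu$ in absolute value. Let $s\downarrow0$. Step 2 and \eqref{eq:theta} give
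\[
\big|\bar S(R(F),\mu)-\bar S(R(G),\mu)\big|\le\int|f_\mu|\,\dd\omega,\qquad\dd\omega=\one_D\frac{w_F+w_G}{f_G-f_F}\,\dd\nu.
\]
The measure $\omega$ is finite and does not depend on $\mu$. So $f_\mu\mapsto\bar S(R(F),\mu)-\bar S(R(G),\mu)$ is a well-defined bounded linear form on a subspace of $L^1(\omega)$. By the Hahn--Banach theorem it is given by an element of $L^\infty(\omega)$. Multiplying this element by $\dd\omega/\dd\nu$ yields $h_{F,G}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (ii) holds, then $S$ is consistent, and it is Lipschitz with $\nu=\pi$ and $w_F=|f_F|$. Uniqueness on $A\triangle B$ follows from Assumption \ref{ass:ind}. Now assume (i).

\emph{A common weight.} For arbitrary $F,F'\in\M$ take $G^\pm$ from Assumption \ref{ass:sep}. Both $h_{F,G^+}-h_{F',G^+}$ and $h_{G^-,F'}-h_{G^-,F}$ satisfy \eqref{eq:Osband} for the pair $(F,F')$. By Assumption \ref{ass:ind} only one element $h_{F,F'}$ of $L^1(\nu)$ does so. The first expression vanishes on $R(F)\cap R(F')$, and the second vanishes outside $R(F)\cup R(F')$. So $h_{F,F'}$ vanishes outside $R(F)\triangle R(F')$. Uniqueness also gives
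\[
h_{F,G}=-h_{G,F},\qquad h_{F,G}=h_{F,F'}+h_{F',G'}+h_{G',G}
\]
for all $F,G,F',G'\in\M$. Hence $h_{F,G}=h_{F',G'}$ almost everywhere on the intersection of $R(G)\setminus R(F)$ and $R(G')\setminus R(F')$.

As $\nu$ is $\sigma$-finite, countably many sets $R(G_n)\setminus R(F_n)$ cover each set $R(G)\setminus R(F)$ up to a null set. Define $p(k)=h_{F_n,G_n}(k)$, where $n$ indexes the first of these sets containing $k$, and $p(k)=0$ if there is none. Then
\[
h_{F,G}=(\one_{R(G)}-\one_{R(F)})\,p\quad\nu\text{-a.e.},\qquad F,G\in\M.
\]
This is \eqref{eq:rep} with $\dd\pi=p\,\dd\nu$, provided that $p\ge0$.

\emph{The sign of the weight.} For $P,P'\in\mathcal C$, adding two consistency inequalities gives
\[
0\le\bar S(R(P'),P-P')-\bar S(R(P),P-P')=\int_{R(P)\triangle R(P')}|f_P-f_{P'}|\,p\,\dd\nu.
\]
Let $F\prec G$, and use the notation of the previous proof. Taking $P=F_t+sH$ and $P'=F_t+sH'$ and integrating over $t$, we find $\int\theta_s|f_\mu|\,p\,\dd\nu\ge0$. Since $p$ is integrable on $W$, \eqref{eq:theta} yields
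\[
\int f_\mu^2\,\dd\sigma\ge0\quad\text{for all }\mu\in\mathcal C-\mathcal C,\qquad\text{where }\dd\sigma=\one_D\frac{p}{f_G-f_F}\,\dd\nu.
\]
The signed measure $\sigma$ is finite. If $\phi\in L^2(|\sigma|)$ is orthogonal to all $f_\mu$, then $\phi\,|\sigma|=0$ by Assumption \ref{ass:ind}. So the $f_\mu$ are dense in $L^2(|\sigma|)$. Approximating $\one\{p<0\}$ shows that $p\ge0$ almost everywhere on $D$. By Assumption \ref{ass:sep}, each $R(G_n)\setminus R(F_n)$ lies in such a set $D$. Thus $p\ge0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:verify}]
(i) Put $u_F(k)=\E_Fu(Y+k)$. By \eqref{eq:moderate}, $u_F-u$ is bounded, and hence so is $f_F=u_F/(1+|u|)$. Let $F,G\in\M$ and $n\ge r$. If $|Y|\le n-r$, then $u(Y+k-n\e)\le u(k-r\e)$. In any case $u(Y+k-n\e)\le u(k-r\e)+L(1+|Y|)$. Together with the symmetric estimates, this gives
\[
u_F(k-n\e)\le u(k-r\e)+o(1),\qquad u_G(k+n\e)\ge u(k+r\e)-o(1)
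\]
as $n\to\infty$, uniformly in $k$. Let $G_n$ be the translate of $G$ by $2n\e$. For large $n$ we get $\max\{-u_F,u_{G_n}\}\ge c/2$ everywhere. This maximum is also at least $|u|$ minus a constant. So its ratio to $1+|u|$ is bounded away from zero, that is, $F\prec G_n$. In the same way $F_{-n}\prec G$ for large $n$. Given $F,F'$, we can thus take $G^\pm=F_{\pm n}$.

(ii) Let $m$ be as in Assumption \ref{ass:ind}, and put $\dd m'=\dd m/(1+|u|)$. Let $F\in\M$ be Gaussian or compactly supported, so that $\hat F\ne0$ on a dense set. The function $\psi=u(\cdot+\e)-u$ is bounded. It has full spectrum because $\hat\psi=(e^{i\langle\xi,\e\rangle}-1)\hat u$. As $\M$ contains all translates of $F$,
\[
\int\psi(x+z)\,(F*m')(\dd z)=0\qquad\text{for all }x\in\R^d.
\]
We use Wiener's theorem in the following form \citep[Theorem 9.3]{Rudin}: if $\psi\in L^\infty$, $g\in L^1$ and $g*\psi=0$, then $\hat g$ vanishes on $\supp\hat\psi$. Take for $g$ the reflection of $F*m'$, convolved with a Gaussian density. Then $\hat F\,\widehat{m'}=0$, and so $m=0$.
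\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spectrum}]
We first show that $v$ has full spectrum. On a closed convex set without lines, some $d$ linearly independent linear forms are bounded below. After an affine change of variables we may thus assume that $v$ vanishes outside $[0,\infty)^d$. Suppose that $\hat v$ vanishes on a ball. Take a Schwartz function $\phi\ne0$ whose Fourier transform is supported very close to $0$. As $\phi$ is real-analytic, $\phi v$ is a non-zero element of $L^1$. Its Fourier transform vanishes on a cube. In each variable separately, this transform is the continuous boundary value of a function holomorphic in a half-plane. By Schwarz reflection, such a function vanishes identically if it vanishes on an interval. Treating one variable after another gives $\widehat{\phi v}=0$, a contradiction.

Consequently, for each ball with rational centre and radius, $\hat u+\eps\hat v$ vanishes on it for at most one $\eps$. This proves the first claim. In the second case $\partial_1\partial_2u=0$. So $\hat u$ is supported in the nowhere dense set $\{\xi_1\xi_2=0\}$, outside which $\hat u+\eps\hat v=\eps\hat v$.
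\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:expectile}]
The function $u=\tau\Lambda^+-(1-\tau)\Lambda^-=(1-\tau)\Lambda+(2\tau-1)\Lambda^+$ is moderate. Apply Lemma \ref{lem:spectrum} to $\Lambda$ and $v=\Lambda^+$ with $\eps=(2\tau-1)/(1-\tau)$, and then Proposition \ref{prop:verify}. The function $\Lambda_\beta$ has partial derivatives in $[1-\beta,\beta]$, so it is moderate. It is concave and positively homogeneous, and $\Lambda_\beta(y)+\Lambda_\beta(-y)<0$ for $y\ne0$. So $\{\Lambda_\beta\ge0\}$ is a closed convex cone without lines.
\end{proof}

\subsection{Proofs of Subsection \ref{sec:counter}}

Let $Y$ be uniform on three points $y^1,y^2,y^3$, with point masses $\delta_1,\delta_2,\delta_3$. As in \citet{BR}, the first forecaster is told $Y$ with probability $1/2$, and nothing otherwise. The second is told one of the two values that did not occur, chosen uniformly. Let $A$ and $B$ be their ideal forecasts. For a consistent score, with $\Gamma$ as at \eqref{eq:Gamma},
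\begin{equation}\label{eq:Delta}
6\,\E[S(A,Y)-S(B,Y)]=\sum_j\Gamma(\delta_j)+\Gamma(\delta_1+\delta_2+\delta_3)-\sum_{i<j}\Gamma(\delta_i+\delta_j)=:\Delta(S).
\end{equation}
For $S_k$, the function $\Gamma(P)$ is $-|f_P(k)|/2$ plus a linear function of $P$. Hlawka's inequality for real numbers,
\[
|a|+|b|+|c|+|a+b+c|\ge|a+b|+|a+c|+|b+c|,
\]
gives $\Delta(S_k)\le0$. This is the first half of \eqref{eq:reversal}.

It now suffices to find, in each case, a consistent score of the stated regularity with $\Delta(S)>0$. Indeed, $k\mapsto\E_Fu(Y+k)$ will be continuous and strictly increasing, and will take both signs. So the mixture with a Gaussian $\pi$ is strictly consistent, by the result quoted in Section \ref{sec:notation}, and we add a small multiple of it. In each case $u$ will be moderate, so Assumption \ref{ass:sep} holds by Proposition \ref{prop:verify}.

\begin{proof}[Proof of Theorem \ref{thm:counter}(i)]
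\emph{The function $\ell=V_\rho(0,\cdot)$ is increasing and continuous.} Note that $\ell(x)$ has the sign of $x-\rho(0)$. So for every $b\ne0$ there are $z\in\R$ and $p\in(0,1)$ with $pb+(1-p)\ell(z)=0$, and $z$ can be any point of a half-line.

Suppose that $x<x'$ and $\ell(x)>b>\ell(x')$ with $b\ne0$. Then $\rho$ is negative at $p\delta_x+(1-p)\delta_z$ and positive at $p\delta_{x'}+(1-p)\delta_z$, contradicting monotonicity. Next suppose that $\ell(x-)<b<\ell(x+)$ with $b\notin\{0,\ell(x)\}$. Take for $z$ a continuity point of $\ell$, and let $X\sim p\delta_x+(1-p)\delta_z$. Then $m\mapsto\E\ell(X+m)$ has no zero, although it must vanish at $m=\rho(X)$.

\emph{The aggregation function.} With $s=y_1+\dots+y_d$ and $t=y_1-y_2$, let
\[
u(y)=\tanh s+\frac{\cos t}{4\cosh^2s}.
\]
Then $|u|<1$, $\partial_iu\ge1/(4\cosh^2s)$, and $u\to\pm1$ uniformly as $s\to\pm\infty$. In particular, $u$ is moderate. Choose $b>0$ with $\inf\ell<-b$ and $b<\sup\ell$. Put $\Lambda(y)=\min\{x\mid\ell(x)=bu(y)\}$. This function is bounded and strictly increasing, and $\ell\circ\Lambda=bu$. Thus $R(F)=\{k\mid\E_Fu(Y+k)\ge0\}$.

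\emph{What $R(F)$ reveals.} Let $k_\theta=\theta(e_1-e_2)/2$ and $c(\theta)=(1,\cos\theta,\sin\theta)$. Then
\[
u(y+k_\theta)=\langle\phi(y),c(\theta)\rangle,\qquad\phi(y)=\Big(\tanh s,\ \frac{\cos t}{4\cosh^2s},\ \frac{-\sin t}{4\cosh^2s}\Big).
\]
For a Borel set $A$ and $x=(x_0,r\cos\vartheta,r\sin\vartheta)\in\R^3$, $r\ge0$, define
\[
z(A)=\int_0^{2\pi}\one_A(k_\theta)\,c(\theta)\,\dd\theta,\qquad\Psi_0(x)=\int_0^{2\pi}\langle x,c(\theta)\rangle^+\,\dd\theta.
\]
Write $z=(z_0,z')$ with $z'\in\R^2$, and $\|\cdot\|$ for the Euclidean norm. Every $z(A)$ lies in the compact convex set $Z=\{z\mid\|z'\|\le\min(z_0,2\pi-z_0)\}$. Moreover, $\langle z(A),x\rangle\le\Psi_0(x)$, with equality if $A=R(F)$ and $x=\E_F\phi(Y)$.

Consider this last situation, and let $\Omega=\{x\mid|x_0|<r\}$. If $x\notin\Omega$, then $z'=0$. If $x\in\Omega$, then $z=(2\omega,2\sin\omega\cos\vartheta,2\sin\omega\sin\vartheta)$, where $\omega\in(0,\pi)$ and $\cos\omega=-x_0/r$. In that case $x$ is a positive multiple of
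\[
\xi(z)=\big(-\|z'\|\cos(z_0/2),\ z'\big).
\]
Note that $\xi(z)\in\Omega$ for all $z\in Z$ with $z'\ne0$.

\emph{A convex perturbation.} Take $\chi\in C_c^\infty((-\frac12,\frac12))$ with $\chi(0)=1$. Put $\Phi(x)=r\chi(x_0/r)\cos3\vartheta$, with $\Phi=0$ for $r=0$, and let $\Psi=\Psi_0+\eps\Phi$ with $\eps>0$. The set $T$ of unit vectors in $\supp\Phi$ is a compact subset of $\Omega$. On $\Omega$ the function $\Psi_0$ is smooth, with Hessian
\[
\sum_{\theta=\vartheta\pm\omega}\frac{c(\theta)c(\theta)^\top}{r\sin\omega}.
\]
The kernel of this matrix is exactly $\R x$. By homogeneity, the Hessian of $\Phi$ also annihilates $x$. So for small $\eps$ the function $\Psi$ is locally convex on $\R^3\setminus\{0\}$, and by continuity it is convex on $\R^3$. As it is positively homogeneous, $\langle\nabla\Psi(\xi),x\rangle\le\Psi(x)$ for $\xi\in\Omega$, with equality if $x$ is a positive multiple of $\xi$.

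On $\Omega$ we have $\Psi_0(x)>2\pi x_0^+$. By the compactness of $T$, we can choose $\delta\in(0,\frac12)$ and then decrease $\eps$ so that $\langle z,x\rangle\le\Psi(x)$ for all $x\in T$ and all $z\in Z$ with $\|z'\|\le2\delta$. If such a $z$ is of the form $z(A)$, the inequality holds for all $x\in\R^3$, since $\Psi=\Psi_0$ outside $\supp\Phi$.

\emph{The score.} Let $\eta\colon\R^2\to[0,1]$ be smooth, equal to $0$ for $\|z'\|\le\delta$ and to $1$ for $\|z'\|\ge2\delta$. Put
\[
\gamma(z)=\eta(z')\nabla\Psi(\xi(z))+(1-\eta(z'))z,\qquad S(A,y)=-\langle\gamma(z(A)),\phi(y)\rangle.
\]
The map $\gamma$ is smooth near $Z$. So $S$ is Lipschitz, with $\nu$ the image of Lebesgue measure on $[0,2\pi]$ under $\theta\mapsto k_\theta$. For $x=\E_F\phi(Y)$ we have shown that $\bar S(A,F)\ge-\Psi(x)$ for all $A$. Equality holds for $A=R(F)$. Indeed, if $\eta(z')>0$, then $x$ is a positive multiple of $\xi(z)$. If $\eta(z')<1$, then $x\notin\Omega$ or $\sin\omega<1/2$, so that $\Phi(x)=0$ and $\langle z,x\rangle=\Psi(x)$. Hence $S$ is consistent, with $\Gamma(F)=-\Psi(\E_F\phi(Y))$.

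Choose $y^j$ with $s=0$ and $t=\pi+2\pi j/3$, and put $x^j=\phi(y^j)$. Then $x^1+x^2+x^3=0$, $\Psi_0(-x^j)=\Psi_0(x^j)$ and $\Phi(\pm x^j)=\mp1/4$. By \eqref{eq:Delta},
\[
\Delta(S)=\sum_j\big(\Psi(-x^j)-\Psi(x^j)\big)=3\eps/2>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(ii)]
Let $g(x)=(1-\beta)x^+-\beta x^-$ and $g_i(x)=\E_Fg(Y_i+x)$. Then $R(F)=\{k\mid\sum_ig_i(k_i)\ge0\}$, and each $g_i$ has slopes in $[1-\beta,\beta]$. For $j=1,2,3$ fix a smooth probability density $\chi_j$ supported in $[j-1,j]$. Put
\[
\phi_j(y)=\int\chi_j(x)g'(y_1+x)\,\dd x,\qquad L_j(F)=\E_F\phi_j(Y)=\int\chi_jg_1',\qquad z(F)=\frac{L(F)}{\sum_iL_i(F)}.
\]
Let $\nu$ be three-dimensional Lebesgue measure on $[0,3]\times[0,1]\times\R\times\{0\}^{d-3}$. We claim that, for a constant $M$ and all $F,\tilde F\in\M_1$,
\begin{equation}\label{eq:stability}
|z(F)-z(\tilde F)|\le M\,\nu\big(R(F)\triangle R(\tilde F)\big)<\infty.
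\end{equation}

Absorb the constant $\sum_{i>3}g_i(0)$ into $g_3$. Do likewise for the functions $\tilde g_i$ of $\tilde F$, and let $\psi_i=\tilde g_i\circ g_i^{-1}$. Use the coordinates $a=g_1(k_1)\in I_1=g_1([0,3])$ and $b=g_2(k_2)\in I_2=g_2([0,1])$. Above $(k_1,k_2)$, the boundary of $R(F)$ lies at $k_3=g_3^{-1}(-a-b)$. At that point $\sum_{i\le3}\tilde g_i(k_i)$ equals
\[
\Xi(a,b)=\psi_1(a)+\psi_2(b)+\psi_3(-a-b).
\]
The vertical distance between the two boundaries is thus between $|\Xi|$ and $|\Xi|/(1-\beta)$. As all slopes are at most one,
\[
\iint_{I_1\times I_2}|\Xi|\,\dd a\,\dd b\le\nu\big(R(F)\triangle R(\tilde F)\big)<\infty.
\]
Fix $j$ and let $\chi=\chi_j-z_j(F)\sum_i\chi_i$, so that $\int\chi g_1'=0$. Then $\eta(a)=\int_{-\infty}^a\chi\circ g_1^{-1}$ is supported in $I_1$. Its derivative is bounded and Lipschitz, uniformly in $F$. Let $\omega$ be a translate of a fixed smooth probability density, supported in $I_2$. This is possible since $I_2$ has length at least $1-\beta$. The function
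\[
T(a,b)=\partial_a(\partial_a-\partial_b)\big[\eta(a)\omega(b)\big]=\eta''(a)\omega(b)-\eta'(a)\omega'(b)
\]
is bounded uniformly in $F$. It integrates to zero against functions of $b$ and against functions of $a+b$. Hence
\[
\iint\Xi\,T=\int\psi_1\eta''=-\int\psi_1'\eta'=-\int\chi\tilde g_1'=\big(z_j(F)-z_j(\tilde F)\big)\sum_iL_i(\tilde F).
\]
Since $L_i\ge1-\beta$, this proves \eqref{eq:stability}. In particular $z(F)$ depends only on $A=R(F)$, and we write $z(A)$.

Let $y^j=-(j-1)e_1$. The vectors $\phi(y^j)$ are $(1-\beta,1-\beta,1-\beta)$, $(\beta,1-\beta,1-\beta)$ and $(\beta,\beta,1-\beta)$. They form a basis of $\R^3$. Let $l_1,l_2,l_3$ be the dual basis. On the half-space where $\bar x=x_1+x_2+x_3>0$, the function
\[
\Phi(x)=-\eps\bar x\log\sum_j\exp\Big(-\frac{l_j(x)}{\eps\bar x}\Big)
\]
is smooth, concave and positively homogeneous. Put $S(A,y)=\langle\nabla\Phi(z(A)),\phi(y)\rangle$. Then $\bar S(A,F)\ge\Phi(L(F))$, with equality for $A=R(F)$. So $S$ is consistent. It is Lipschitz by \eqref{eq:stability}, as $\phi$ is bounded and $z$ takes values in the unit simplex. As $\eps\downarrow0$ we have $\Phi\to\min_jl_j$, and \eqref{eq:Delta} gives $\Delta(S)\to1$.
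\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(iii)]
The function $\Lambda_\beta+v$ is moderate, and it has full spectrum by Lemma \ref{lem:spectrum}. So Assumption \ref{ass:ind} holds. Let $w=\beta e_2-(1-\beta)e_3$, and keep the notation of the previous proof. By dominated convergence, there is a constant $c_F$ with
\[
\lim_{n\to\infty}\E_F\Lambda(Y+xe_1+te_2+nw)=g_1(x)+(1-\beta)t+c_F,\qquad x,t\in\R.
\]
Therefore $\inf\{t\mid xe_1+te_2+nw\in R(F)\}$ tends to $-(g_1(x)+c_F)/(1-\beta)$. Thus $R(F)$ again determines $g_1'$, and hence $z(F)$. The formula for $S$ in the previous proof defines a consistent score with the same $\Gamma$, and so with $\Delta(S)>0$.
\end{proof}

\end{document}
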